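\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{Avoidability of formulas with three variables\\ over three letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ochem and Rosenfeld determined which formulas with two variables are avoidable over two letters. We study the next case, three variables over three letters. An avoidable formula with three variables has index at most $4$, so the problem is to find those of index $4$. We solve it for all formulas except $36$ explicit ones, counted up to renaming and reversal. In particular, the answer is complete for formulas whose fragments have length at most $3$ and for formulas with no factor $XYX$.
\end{abstract}

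\section{Introduction}

A \emph{formula} is a finite set of non-empty words, called \emph{fragments}, over variables $A,B,C,\dots$ The fragments are written separated by dots. An \emph{occurrence} of a formula in a word $w$ is a non-erasing morphism that sends every fragment to a factor of $w$. A formula $f$ is \emph{$k$-avoidable} if some infinite word over $k$ letters has no occurrence of $f$. The least such $k$ is the \emph{index} $\lambda(f)$. A pattern has the same index as the formula obtained by turning its isolated variables into dots~\cite{Cas}.

We say that $g$ \emph{contains} $f$, and write $f\subseteq g$, if every fragment of $f$ is a factor of a fragment of $g$. Then $\lambda(g)\le\lambda(f)$. Formulas that contain each other are identified. Renaming the variables and reversing all the fragments preserve the index, and we call these operations \emph{symmetries}. A formula is \emph{ternary} if it has at most three variables. It is \emph{nice} if each of its variables appears twice in some fragment.

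The index of the patterns with three variables is known from~\cite{Cas,Och}, and the index of the formulas with two variables from~\cite{OR17}. For ternary formulas, Clark~\cite{Clark} proved that the index is at most $4$ whenever it is finite. The value $4$ is attained by $AB.AC.BA.CA.CB$~\cite{BNT}, by $ABCA.ACBA$~\cite{OR19}, and by $ABCA.ACBA.ABCBA$~\cite{OR21}. Nice ternary formulas are $3$-avoidable~\cite{GORS,OR19}, and so are several formulas that characterize square-free words of Thue~\cite{OR19,OR21}. We carry the classification of~\cite{OR17} over to three variables and three letters, up to a short list.

Call a formula $f$ \emph{exceptional} if, up to symmetry, it satisfies one of
\begin{align*}
ABA.BACB.BC&\subseteq f\subseteq ABACB.BCABA,\\
ABA.BAC.BCAB&\subseteq f\subseteq ABACB.BCABA,\\
ABA.BACB.BC&\subseteq f\subseteq ABACB.BC.CBA.
\end{align*}
There are $36$ exceptional formulas up to symmetry.

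\begin{theorem}\label{main}
Let $f$ be a ternary formula that is not exceptional.

Then $f$ is not $3$-avoidable if and only if, up to symmetry, it is contained in one of:
{\small
\[\begin{array}{ll}
U_1=ABCAB.ACB.BAC.CBA & U_7=ABA.ABCBA.ACB.BCA\\
U_2=ABCA.BCAB.ABCB.AC & U_8=ABA.ABCA.ABCB\\
U_3=ABCAB.ABCB.BA & U_9=ABACA.ABACB.CBA\\
U_4=BACAB.ABCBA.ABCA.ACB & U_{10}=ABACBA.CA\\
U_5=ABCA.ACBA.ABCBA & U_{11}=ABACABA\\
U_6=ABA.ACA.ABC.ACB.BCA.CBA &
\end{array}\]}

It is $3$-avoidable if and only if, up to symmetry, it contains a nice formula or one of:
{\small
\[\begin{array}{ll}
K_1=ABCA.BCAB.BCB.CBA & N_1=ABCA.BCAB.ACA.BCB\\
K_2=ABCAB.BCB.AC & N_2=ABCA.BACB\\
K_3=ABCA.BCAB.ACB.BCB & N_3=ABCA.ACBA.BAC\\
K_4=ABCA.BCAB.BCB.AC.BA & N_4=ABCA.ACBA.ACA\\
K_5=ABCA.ABA.ACA & N_5=ABA.ACA.BAC.BC\\
K_6=ABCA.ABA.BCB.AC & N_6=ABA.BAC.BCB\\
K_7=ABCA.ABA.BCB.CBA & N_7=ABA.BACB.ABC\\
K_8=ABA.BCB.ACA & N_8=ABA.BAC.BCAB.ABC\\
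 & N_9=ABA.BACB.BC.ACBA\\
 & N_{10}=ABA.BACB.BC.CA.CBA\\
 & N_{11}=ABA.BAC.BCAB.CBA
\end{array}\]}
\end{theorem}

By Clark's bound, a non-exceptional ternary formula has index $4$ exactly when it is avoidable and lies below some $U_i$. Avoidability itself is decided by the criterion of~\cite{BEM,Zim}. Each of $U_1,\dots,U_{10}$ contains $AB.AC.BA.CA.CB$ up to renaming, and so has index $4$.

Every exceptional formula has a fragment of length at least $4$, contains $ABA$, and has two variables that repeat inside a fragment. So the theorem has no exception in any class of formulas that lacks one of these three features.

The formulas $K_i$ and $U_5$ are settled in~\cite{OR19,OR21}. The formulas $U_1,U_2,U_3,U_6,U_7,U_8$ lie below formulas studied there. The main additions are the formulas $N_i$, the formulas $U_4,U_9,U_{10}$, and the proof that the lists are exhaustive. Some of the results we quote are computer-assisted, but the new proofs are not.

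Section~\ref{sec:cases} shows that the lists are exhaustive. Section~\ref{sec:un} treats the $U_i$ and Section~\ref{sec:av} treats the $N_i$. Together with the quoted results, this proves Theorem~\ref{main}.

\section{Known results and the case analysis}\label{sec:cases}

Let $b_3$ be the fixed point of $\mu\colon 0\mapsto012,\ 1\mapsto02,\ 2\mapsto1$. Let $b_4$ be the fixed point of $0\mapsto01,\ 1\mapsto03,\ 2\mapsto21,\ 3\mapsto23$ that starts with $0$.

\begin{theorem}\label{known}{\ }
\begin{enumerate}
\item[(a)] \cite{GORS,OR19} Every nice ternary formula is $3$-avoidable.
\item[(b)] \cite{OR19,OR21} The formulas $K_1,\dots,K_8$ are $3$-avoidable, and $\lambda(U_5)=4$.
\item[(c)] \cite{OR19} Up to a permutation of the letters, a recurrent ternary word that avoids $ABCAB.ABCBA.ACB.BAC$ has the same factors as $b_3$.
\item[(d)] \cite{BNT,Clark,OR21} The word $b_4$ avoids $AA$, $ABA.BAB$, and $AB.AC.BA.CA.CB$.
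\item[(e)] (Thue, see~\cite{Ber,OR17,OR19}) The word $b_3$ avoids squares, $010$, $212$, $1021$, and $1201$. Its set of factors is closed under exchanging $0$ and $2$. Every infinite ternary square-free word contains the six permutations of $012$.
\end{enumerate}
\end{theorem}

\begin{lemma}
Suppose that a ternary formula $f$ contains, up to symmetry, no nice formula, no $K_i$, and no $N_i$. Then $f$ is exceptional or, up to symmetry, contained in some $U_i$.
\end{lemma}

\begin{proof}
Since $f$ is not nice, some variable, say $C$, appears at most once in every fragment. Also $f$ contains none of $AA$, $BB$, and $ABA.BAB$. After exchanging $A$ and $B$ if needed, every fragment is a factor of $ABA$ or has the form $uCv$, where $u$ and $v$ are possibly empty factors of $ABA$.

If $f$ contains $ABA$, we may assume that
\[f\text{ contains }ACA\text{, or has a fragment with two }B\text{'s.}\tag{$*$}\]
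Indeed, otherwise exchanging $B$ and $C$ gives a formula of the same shape without $ABA$.

\medskip\noindent\emph{Case 1: $f$ does not contain $ABA$.}
Suppose first that $f$ contains one of $ABCA$, $BCAB$ and one of $ACBA$, $BACB$. By $N_2$ and its reverse, and after exchanging $A$ and $B$ if needed, it contains exactly $ABCA$ and $ACBA$ among these four words. Then $N_3$, its reverse, and $N_4$ exclude $BAC$, $CAB$, and $ACA$. So $f\subseteq U_5$.

Otherwise, by reversal, we may assume that $f$ contains neither $ACBA$ nor $BACB$. Reversing and exchanging $A$ and $B$ preserves this assumption. It swaps $ABCA$ with $BCAB$, and $ACA$ with $BCB$. If $f$ misses $BCAB$, then $f\subseteq U_4$. So we may assume that $f$ contains both $ABCA$ and $BCAB$.

If $f$ misses both $ACA$ and $BCB$, then $f\subseteq U_1$. So we may assume that $f$ contains $BCB$. Now $N_1$, $K_1$, and $K_3$ exclude $ACA$, $CBA$, and $ACB$. If $f$ misses $AC$, then $f\subseteq U_3$. If it contains $AC$, then $K_2$ and $K_4$ exclude $ABCAB$ and $BA$, so $f\subseteq U_2$.

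\medskip\noindent\emph{Case 2: $f$ contains $ABA$, but neither $BAC.BC$ nor $CAB.CB$.}
Up to reversal, there are three possibilities.
\begin{itemize}
\item $f$ misses $BC$ and $CB$. Then $f\subseteq U_{11}$.
\item $f$ misses $BC$ and $CAB$. Then $f\subseteq ABACA.ABACBA$. By the reverse of $K_5$, it misses $ACBA$ or $ACA$. So $f\subseteq U_9$ or $f\subseteq U_{10}$.
\item $f$ misses $BAC$ and $CAB$. By $(*)$, it contains $ACA$ or $BCB$. If it contains $ABCA$, then $K_5$ excludes $ACA$, and then $K_6$ and $K_7$ exclude $AC$ and $CBA$. So $f\subseteq U_8$. The case of $ACBA$ is the reverse one. If $f$ contains neither word, then $K_8$ excludes $BCB$ or $ACA$, so $f\subseteq U_6$ or $f\subseteq U_7$.
\end{itemize}

\noindent\emph{Case 3: up to reversal, $f$ contains $ABA.BAC.BC$.}
Then $N_5$ and $N_6$ exclude $ACA$ and $BCB$. By $(*)$, $f$ contains $BACB$ or $BCAB$. So $N_7$ and $N_8$ exclude $ABC$. If $f$ misses $CBA$, then $f\subseteq ABACB.BCABA$. If it contains $CBA$, then $N_{11}$ excludes $BCAB$, and then $N_9$ and $N_{10}$ exclude $ACBA$ and $CA$. So $f\subseteq ABACB.BC.CBA$. In both cases $f$ is exceptional.
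\end{proof}

Let us count the exceptional formulas. One that lies below $ABACB.BCABA$ is determined by two \emph{sides}, which reversal exchanges. The first side records the suffixes of $ABAC$ and of $ABACB$ that the formula contains. There are $14$ choices for it. Three of them contain $BACB$, and nine of the other eleven contain $CB$ or $BAC$. This gives $6+3\cdot9$ exceptional formulas up to reversal. Three more contain $CBA$, for a total of $36$.

\section{Formulas that are not $3$-avoidable}\label{sec:un}

From now on, we write $A,B,C$ also for the images of the variables in an occurrence, and we view ternary letters as integers modulo $3$.

In a word with no two equal adjacent letters, the \emph{step} from a letter to the next one is $+1$ or $-1$, written $+$ or $-$. A \emph{run} is a maximal block of equal steps. A \emph{peak} is a letter that ends an ascending run, and a \emph{valley} is a letter that ends a descending run. This is a form of the encoding used by Pansiot~\cite{Pan} and Shur~\cite{Shur}.

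\begin{lemma}\label{runs}
In a bi-infinite ternary square-free word:
\begin{enumerate}
\item[(a)] every run has length $2$, $3$, or $4$;
\item[(b)] consecutive runs never have lengths $(2,2)$, $(3,3,\ge3)$, or $(\ge3,3,3)$;
\item[(c)] at least two letters occur as peaks, and at least two occur as valleys.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to permutation and reversal, a violation of (a) or (b) gives one of the squares $(01)^2$, $(012)^2$, $(0121)^2$, $(210120)^2$. If only one letter occurs as a valley, then every ascending run is followed by a descending run of the same length. By (b), this length is always $4$, so the word is periodic. The argument for peaks is the same.
\end{proof}

\begin{lemma}
No $U_i$ is $3$-avoidable.
\end{lemma}

\begin{proof}
If $U_i$ is $3$-avoidable, then by compactness it is avoided by a uniformly recurrent bi-infinite ternary word $w$. Recurrence rules out $U_{11}$, and Theorem~\ref{known}(b) rules out $U_5$. An occurrence $(A,B,C)$ of $U_9$ gives the occurrence $(A,B,AC)$ of $U_8$, so we need not consider $U_8$.

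The formulas $U_1,U_2,U_3$ are contained in the formula of Theorem~\ref{known}(c), so it suffices to find them in $b_3$. They occur in its prefix $0120210121020120210201210120$, with $(A,B,C)=(0,2,1)$, $(12,1,0)$, and $(1,0,12)$ respectively.

For the remaining formulas we first exclude squares, as in~\cite{OR19,OR21}. If $w$ contains $uu$, then it contains $uuxuuyuuxuu$ for some non-empty $x$ and $y$. This gives the occurrence $(u,u,x)$ of $U_4$, the occurrence $(u,uxu,uyu)$ of $U_6$ and $U_7$, and the occurrence $(u,uxu,yu)$ of $U_9$ and $U_{10}$. So $w$ is square-free. Let $a,b,c$ denote distinct letters. Then $abc$ is always a factor, and every factor $aba$ extends to $cabac$.

\medskip\noindent\emph{The formulas $U_6$ and $U_7$.}
By Lemma~\ref{runs}(c), there is a letter $a$ such that $a+1$ is a peak and $a-1$ is a valley. This gives $aba$ and $aca$, hence $U_6$. Two distinct peaks can be written $b$ and $c=b+1$. They give $aba$ and $bcb$, hence $U_7$.

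\medskip\noindent\emph{The formula $U_4$.}
Some letter $c$ is both a peak and a valley, so $w$ contains $bacab$ and $abcba$. If $w$ contains $abca$ or $bacb$, then $U_4$ occurs. Otherwise $abc$ is always followed by $b$, and $bac$ is always followed by $a$. Then $acaba$ would extend to the square $acabacab$, so $aca$ always extends to $acabcb$. Likewise $bcb$ always extends to $bcbaca$. This gives the square $(acabcb)^2$.

\medskip\noindent\emph{The formulas $U_9$ and $U_{10}$.}
Since $w$ is not periodic, it has arbitrarily long factors $Z$ with two right extensions. Such a factor ends with three distinct letters, so we may assume that arbitrarily long ones end with $012$. Then $Z0$ and $Z10$ are factors. If $Z$ is long enough, it contains any given factor of $w$ well before its end.

If $w$ contains $010$, take $A=0$, $B=1$, and let $ABAC$ be a suffix of $Z$. This is an occurrence of $ABACA.ABACBA$, which contains $U_9$ and $U_{10}$. So $w$ avoids $010$. Since $01201$ can only be followed by $0$, the factor $Z0$ extends to $Z021$. If $w$ contains $1021$, we conclude in the same way with $A=1$ and $B=02$. So $w$ also avoids $1021$.

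Write $\hat a$ for a peak $a$ and $\check a$ for a valley $a$. Only the following runs remain.
\[\begin{array}{c|ccccc}
\text{start}&\hat0&\hat2&\check0&\check1&\check2\\\hline
\text{end for length }2&\check1&\check0&\hat2&\hat0&\\
\text{end for length }3&\check0&\check2&\hat0&&\hat2\\
\text{end for length }4&\check2&&&\hat2&\hat0
\end{array}\]

Suppose that $w$ avoids $U_{10}$. A run of length $4$ would give $abacba$, so there is none. By Lemma~\ref{runs}(b), $\check1$ does not occur, and the runs between two successive peaks $\hat2$ have lengths $(3,3)$ or $(2,3,3,2)$. So $w$ is a morphic image of a binary word, and it contains a square.

Suppose that $w$ avoids $U_9$. Then it never contains both $abaca$ and $abacb$. That is, no column of the table uses both length $2$ and a greater length. Hence the last run of $Z$ cannot start at $\check0$. It cannot start at $\check1$ either, since $Z0$ would end with $120120$. So it starts at $\check2$, and $Z1$ shows that the run from $\check2$ to $\hat2$ occurs.

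If $\hat2$ starts a run of length $3$, then it always does, and we get the lengths $(3,3,\ge3)$. So $\hat2$ always goes to $\check0$. The next run has length $3$, so $\check0$ always goes to $\hat0$. The valley $\check2$ must be reached from $\hat0$, so $\hat0$ never starts a run of length $2$, and $\check1$ does not occur. Lemma~\ref{runs}(b) now forbids the run from $\hat0$ to $\check0$. So the runs between two successive valleys $\check2$ have lengths $(3,2,3,4)$ or $(4,4)$. Again $w$ contains a square.
\end{proof}

\section{$3$-avoidable formulas}\label{sec:av}

We use four words: $b_3$ for $N_1$, a self-similar word $\psi$ for $N_2,N_3,N_4$, and two morphic images of $b_4$ for $N_5,\dots,N_{11}$. An occurrence is \emph{minimal} if $|A|+|B|+|C|$ is as small as possible.

\subsection{The word $b_3$}

\begin{lemma}
The word $b_3$ avoids $N_1=ABCA.BCAB.ACA.BCB$.
\end{lemma}

\begin{proof}
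Let $\pi(X)$ be the number of letters of $X$ other than $1$. By Theorem~\ref{known}(e), the letters $0$ and $2$ alternate in $b_3$, and the letters $1$ are at even distances from each other. So if $XYX$ is a factor, then $\pi(XY)$ is even unless $X=1$, and $|XY|$ is even if $X$ contains $1$.

Consider a minimal occurrence. We claim that $\pi(A)$, $\pi(B)$, and $\pi(C)$ are even. If $A\ne1$ and $B\ne1$, this follows at once from the four fragments. If $A=1$, then $ACA$ and $ABCA$ show that $|B|$ is even. If $B$ contained $1$, then $BCB$ and $BCAB$ would show that $|A|$ is even. So $B\in\{02,20\}$, and $BCB$ shows that $\pi(C)$ is even. The case $B=1$ is symmetric.

The \emph{state} of a cut between two letters is the next letter other than $1$. By the claim, all the cuts at the ends of the variables in one fragment have the same state. This state is determined by any variable of the fragment other than $1$. Every fragment has such a variable, and $ABCA$ contains all three variables. So the state is the same in the four fragments. After exchanging $0$ and $2$ if needed, it is $0$.

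The cuts of state $0$ are exactly the boundaries of the blocks $012$, $02$, $1$ in $b_3=\mu(b_3)$. So $\mu^{-1}$ gives a smaller occurrence, a contradiction.
\end{proof}

\subsection{A self-similar word}

Put $\varphi(01)=10201$ and $\varphi(02)=102012$, and define $\varphi$ on the other pairs of distinct letters by adding a constant to all letters. For a word $v=v_0v_1\cdots$ with no two equal adjacent letters, let $\Phi(v)=\varphi(v_0v_1)\varphi(v_1v_2)\cdots$. Let
\[\psi=21012\,02120\,102012\,021201\cdots\]
be the word that starts with $2$ and satisfies $\psi=\Phi(-\psi)$. Its prefix $21$ reappears, so by iteration every prefix does. We may therefore take every factor far from the beginning. Put $v=-\psi$.

In $\psi$, descending runs have length $2$ and ascending runs have length $3$ or $4$. We call this the \emph{step rule}. The middle letter of a descending run is a \emph{center}, and the successive centers spell $v$. The step rule is preserved by adding a constant to all letters (\emph{translation}) and by reversing and negating (\emph{mirroring}). Up to translation, it gives:
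\begin{itemize}
\item[(R)] A center $0$ is followed by $2012\,10120$ if the next center is $1$, and by $2012\,021201$ if the next center is $2$.
\item[(L)] A center $1$ is preceded by $12010\,2012$ if the previous center is $0$, and by $012021\,2012$ if the previous center is $2$.
\end{itemize}

In this subsection, a factor is \emph{short} if it is a letter, or has a single step $-$, or has only steps $+$. Otherwise it is \emph{long}. A short factor has length at most $5$.

A long factor $X$ contains a center, and the positions of its centers do not depend on where $X$ occurs. Indeed, its first letter is a center exactly when its steps begin with $-+$, and its last letter is a center exactly when they end with $+-$. Let $d(X)$ be the factor of $v$ spelled by the centers of $X$.

\begin{lemma}\label{loc}
The following hold in $\psi$.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are long, $Z$ is short, and $XY$ is a factor, then $XZY$ is not a factor.
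\item[(b)] Let $X$ and $Y$ be short, with $XY$ and $YX$ both factors. Then neither of $X,Y$ is a prefix of the other. A word $Z$ that follows both $XY$ and $YX$, or precedes both, is short. If $XYZ$, $YXZ$, $ZX$, and $ZY$ are factors, then up to translation $Z=2$ and $\{X,Y\}$ is $\{0,1\}$ or $\{10,120\}$.
\item[(c)] Let $Z$ be long, with last center $0$. Suppose that $ZX$ and $ZY$ are factors, $X$ is short, and neither of $X,Y$ is a prefix of the other. Then $Z$ ends $4-|z|$ letters after its last center for some suffix $z$ of $2012$, and $X,Y$ begin with $z1$ and $z0$ in some order. A short word following $Z$ and beginning with $z1$ is $1$ or $10$ (with $z$ empty), or $21$ (with $z=2$). One beginning with $z0$ is $z0$, or $02$ (with $z$ empty).
\item[(d)] No factor $U$ whose last letter minus first letter is $-1$ can be extended by each of the pairs $(+,-)$, $(-,+)$, $(-,-)$ of a left step and a right step.
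\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two successive centers are separated by $4$ or $5$ letters, and their values determine which. So the number of letters between the last center of $X$ and the first center of $Y$ in $XZY$ forces $Z$ to contain a center. Then $|Z|\le2$, so this number is at most $7$. But a center between the two requires at least $9$ letters.

(b) The steps inside $X$, the steps inside $Y$, and the two steps at the junctions sum to $0$ modulo $3$. With the step rule, this leaves ten pairs up to translation and exchange. The table also lists the words $Z$ that the step rule allows after both $XY$ and $YX$.
\[\begin{array}{c|cccccccccc}
X&0&0&0&0&0&0&10&10&10&10\\
Y&1&21&12&201&1201&2012&12&20&120&2012\\\hline
Z&2,\,20,\,201&\text{none}&1,\,10&2,\,20&\text{none}&\text{none}&\text{none}&\text{none}&2&1
\end{array}\]
All these words $Z$ are short. Mirroring gives the claim about preceding words. For the last claim, the last letter of $Z$ must differ from the first letters of $X$ and $Y$.

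(c) The words $X$ and $Y$ differ within their first five letters. By (R), they can only do so by taking the two different branches after $2012$. The list of short words is also read from (R).

(d) Take a shortest such $U$. If $U$ is short, its steps are $-$ or $++$, and the step rule forbids the extension $(-,-)$. So $U$ is long. By (R) and (L), it begins four letters before its first center $y'$ and ends four letters after its last center $y$. Its first letter is $y'+1$ and its last letter is $y+2$, so $y-y'=1$. On each side, extending $U$ by a step corresponds to extending $d(U)$ in $v$ by the opposite step. So $-d(U)$ is a shorter factor of $\psi$ with the same property.
\end{proof}

\begin{lemma}
The word $\psi$ avoids $N_2$, $N_3$, and $N_4$.
\end{lemma}

\begin{proof}
Consider a minimal occurrence of one of these formulas. If $A,B,C$ are all long, then $-d(A),-d(B),-d(C)$ form a smaller occurrence. So some variable is short. Each of the three formulas contains all six words of length $2$ on distinct variables.

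\medskip\noindent\emph{The formulas $N_2=ABCA.BACB$ and $N_3=ABCA.ACBA.BAC$.}
Both contain $ABC$, $ACB$, and $BAC$. So by Lemma~\ref{loc}(a), at least two variables are short. Now $C$ follows $AB$ and $BA$, and $B$ precedes $AC$ and $CA$. Also $A$ precedes $BC$ and $CB$ in $N_3$, and it precedes $BC$ and $CB$ in $N_2$ as well. By Lemma~\ref{loc}(b), all three variables are short, and up to translation $C=2$ and $\{A,B\}$ is $\{0,1\}$ or $\{10,120\}$.

In the first case, one of the two fragments of length $4$ has steps $---$. In the second case, $ABCA$ is $10120210$ or $120102120$, and it again has three consecutive steps $-$. Both contradict the step rule.

\medskip\noindent\emph{The formula $N_4=ABCA.ACBA.ACA$.} We distinguish three cases.

\emph{Both $B$ and $C$ are short.} By Lemma~\ref{loc}(b), up to translation $A=2$ and $\{B,C\}$ is $\{0,1\}$ or $\{10,120\}$. Then one of the fragments is $2102$ or $21202$, against the step rule.

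\emph{Exactly one of $B,C$ is short.} Call it $Y$ and call the other one $Z$. By Lemma~\ref{loc}(a), $A$ is short. Translate so that the last center of $Z$ is $0$. Both $A$ and $YA$ follow $Z$. By Lemma~\ref{loc}(b,c) and (R), the pair $(A,Y)$ is $(1,02)$, $(0,1)$, or $(21,20)$.

Both $A$ and $AY$ precede $Z$. By mirroring, $(A,Y)$ is therefore also a translate of $(2,10)$, $(0,2)$, or $(21,01)$. So $(A,Y)=(1,02)$, and the first center of $Z$ is $2$. Since $1021$ is not a factor, $ACA$ forces $C=Z$.

Put $U=d(C)$, a word from $2$ to $0$. By (R) and (L), the three fragments show that $v$ contains $0U1$, $1U2$, and $1U1$. Then $-U$ contradicts Lemma~\ref{loc}(d).

\emph{Both $B$ and $C$ are long.} Then $A$ is short, and $AA$ is not a factor by Lemma~\ref{loc}(b). So $A$ is not both a suffix of $B$ and a prefix of $C$. Suppose that it is not a prefix of $C$. Translate so that the last center of $B$ is $0$, and apply Lemma~\ref{loc}(c) to $BA$ and $BC$.

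If $A$ begins with $z1$, then either $A\in\{1,10\}$ and $C$ is always preceded by $012$, or $A=21$ and $C$ is always preceded by $01$. This is impossible, since $AC$ is a factor.

So $A$ is $z0$ or $02$, and $C$ begins with $z1$. Write $2012=z'z$. By (L), $A$ is a suffix of $12010z'$ or of $012021z'$. This forces $z=12$ and $A=120$, and the second alternative holds. So the center after $B$ in $BA$ is $2$, and the center before $C$ in $AC$ is $2$.

Up to translation, this conclusion is unchanged by mirroring. So it also holds when $A$ is not a suffix of $B$. The same argument applies to the junction $CB$, with the same word $A=120$. Hence $(2,d(B),d(C))$ is an occurrence of $N_4$ in $v$. Its negative is a smaller occurrence in $\psi$, a contradiction.
\end{proof}

\subsection{Two images of $b_4$}

Morphic images of $b_4$ were used for other formulas in~\cite{GORS}. Here we take
\[\begin{array}{llll}
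g_1(0)=002,&g_1(1)=112,&g_1(2)=001220,&g_1(3)=110221,\\
g_2(0)=0022,&g_2(1)=1122,&g_2(2)=00120,&g_2(3)=11021.
\end{array}\]
Even and odd letters alternate in $b_4$. So $g_i(b_4)$ labels a walk in the directed graph
\[p_0\xrightarrow{0}p_1\xrightarrow{0}p_2\Longrightarrow q_0\xrightarrow{1}q_1\xrightarrow{1}q_2\Longrightarrow p_0,\]
where each double arrow stands for two parallel paths, called \emph{bridges}. Their labels are:
\[\begin{array}{c|cc}
&p_2\Longrightarrow q_0&q_2\Longrightarrow p_0\\\hline
g_1&2,\ \ 1220&2,\ \ 0221\\
g_2&22,\ \ 120&22,\ \ 021
\end{array}\]
The bridges that the walk traverses spell $b_4$. Exchanging $0$ and $1$ is a symmetry of both graphs, which we use freely. A walk is determined by its label and either one of its endpoints.

In each graph, the $18$ walks of length $3$ have distinct labels, none of the form $aba$ or $aaa$. In this subsection, a factor is \emph{long} if it has length at least $3$ or is $00$ or $11$. Otherwise it is \emph{short}. A long factor $X$ labels a unique walk, which starts at $s(X)$ and ends at $e(X)$. The label of a closed walk is long.

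\begin{lemma}\label{br}
The following hold in $g_1(b_4)$ and in $g_2(b_4)$.
\begin{enumerate}
\item[(a)] If $X$ is long and $XYX$ is a factor, then the walk of $Y$ in it contains a whole bridge.
\item[(b)] If moreover $Y$ is short, then $YXY$ is not a factor.
\item[(c)] In an occurrence of $ABA.BAC.BC$ such that $CA$ or $CB$ is a factor, $B$ or $C$ is short.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Then every bridge met by $XYX$ is met by a copy of $X$, and the two copies meet the same sequence $u$ of bridges. So $b_4$ contains $uu$, or $u'u$ if the two copies share a bridge, where $u'$ is $u$ without its last letter. The walk of $XY$ is closed, so it meets bridges of both parities, and $u'$ is non-empty. In both cases $b_4$ contains a square.

(b) The walk of $Y$ meets exactly one bridge, and the walk of $X$ contains another one. In $YXY$, both copies of $Y$ follow the same walk as in $XYX$. So $b_4$ contains $ABA.BAB$.

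(c) Suppose that $B$ and $C$ are long. By $BC$ and $BAC$, the word $A$ labels a closed walk at $e(B)$, so it is long. By $AB$, $BA$, and $CA$ or $CB$, the walks of $B$ and $C$ are also closed at this vertex. Replace each variable by the non-empty sequence of bridges whose first arc is on its walk. This gives an occurrence in $b_4$ of $AB.AC.BA.CA.CB$, up to renaming.
\end{proof}

\begin{lemma}
The word $g_1(b_4)$ avoids $N_5=ABA.ACA.BAC.BC$ and $N_6=ABA.BAC.BCB$.
\end{lemma}

\begin{proof}
Let $XYX$ be a factor with $Y$ short. Up to exchanging $0$ and $1$, we have:
\begin{itemize}
\item[(i)] If $X$ is short, then $(X,Y)=(01,22)$. This is seen on the walks of length at most $6$.
\item[(ii)] If $X$ is long, then $(Y,e(X),s(X))$ is $(2,p_2,q_0)$, $(02,p_1,q_0)$, or $(21,p_2,q_1)$, by Lemma~\ref{br}(a). In each case, no walk labelled $Y$ ends at $e(X)$ or starts at $s(X)$.
\end{itemize}
Consider an occurrence of $N_5$ or $N_6$. By Lemma~\ref{br}(c), one of the following cases holds.

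\emph{$A$ and $B$ are short.} Then $(A,B)=(01,22)$. Since $C$ follows both $2201$ and $22$, it is $1$ or $10$. By (i), neither $ACA$ nor $BCB$ is a factor.

\emph{$A$ is long and $B$ is short.} If $C$ were long, then $B$ would end at $s(C)=e(A)$, against (ii). So $C$ is short. By (i) and (ii), $BCB$ is not a factor. So $ACA$ is a factor, and (ii) gives $C=B$. Then $BAC=BAB$ contradicts Lemma~\ref{br}(b).

\emph{$A$ and $B$ are long and $C$ is short.} Walks labelled $C$ start at $e(B)=s(A)$ and at $e(A)=s(B)$. By (ii), this excludes $ACA$ and $BCB$.

\emph{$B$ is long and $A$ and $C$ are short.} If $ACA$ is a factor, then $AC=0122$ and $e(B)=p_1$. But then $C=22$ cannot follow $B$. So $BCB$ is a factor, and (ii) applies to $(X,Y)=(B,C)$.

Read from $e(B)$, the word $AC$ is a prefix of $2110$, $2112$, or $1220$ if $e(B)=p_2$, and of $0211$ or $0122$ if $e(B)=p_1$. This forces $C=2$ and $A\in\{1,12\}$. But $A$ must end at $s(B)=q_0$, and the walks of length $2$ that end there are labelled $02$ and $20$.
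\end{proof}

\begin{lemma}
Up to exchanging $0$ and $1$, every occurrence $(A,B,C)$ of $ABA.BACB.BC$ or $ABA.BAC.BCAB$ in $g_2(b_4)$ is one of
\[(12,01,20),\qquad(01,2,1),\qquad(01,2,10).\]
Consequently, $g_2(b_4)$ avoids $N_7,\dots,N_{11}$.
\end{lemma}

\begin{proof}
If $A$ and $B$ are long, then $C$ labels a closed walk in $BACB$ or in $BCAB$. So $C$ is long, against Lemma~\ref{br}(c). Three cases remain.

\emph{$A$ is long and $B$ is short.} By Lemma~\ref{br}(a), we may assume that $B=22$, $s(A)=q_0$, and $e(A)=p_2$. The word $C$ is read from $p_2$ and also follows $22$, so $C=1$. Then $BACB$ contains $00122$ and $BCAB$ contains $111$. Neither is a factor.

\emph{$B$ is long and $A$ is short.} Then $C$ is short, and both $C$ and $AC$ are read from $e(B)$. By Lemma~\ref{br}(a), the word $AC$ or $CA$ between the two copies of $B$ contains a bridge.

Suppose that $C$ is a prefix of $AC$. Since $aba$ and $aaa$ are not factors, $A=C$ is a letter. So $AC=22$ is a bridge. The factor $2B2$ then extends to $22B22$, against Lemma~\ref{br}(b).

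Otherwise $C$ and $AC$ take different bridges, and we may assume that $e(B)$ is $p_1$ or $p_2$. The words of length $4$ read from $p_1$ are $0120$ and $0221$, and they give no solution. Those read from $p_2$ are $1201$ and $2211$, and they give $(A,C)=(22,1)$ or $(1,2)$. In both cases $CA$ cannot be read from $p_2$, so $BACB$ is a factor. If $AC=12$, it contains no bridge. If $AC=221$, then $s(B)=q_1$, and $A=22$ cannot precede $B$.

\emph{$A$ and $B$ are short.} The walks of length at most $6$ give five possible pairs $(A,B)$, up to exchanging $0$ and $1$. The table lists them with the words $C$ that can follow both $B$ and $BA$.
\[\begin{array}{c|ccccc}
(A,B)&(0,12)&(1,20)&(20,01)&(12,01)&(01,2)\\\hline
C&\text{none}&1&1&2,\ 20&1,\ 10
\end{array}\]
For $(1,20,1)$, $(20,01,1)$, and $(12,01,2)$, each of $BACB$ and $BCAB$ contains one of the non-factors $1120$, $101$, $2201$, $121$. This leaves the three stated triples.

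For these triples, $ABC$ is $120120$, $0121$, $01210$, and $ACBA$ is $12200112$, $011201$, $0110201$. None of these is a factor, which excludes $N_7$, $N_8$, and $N_9$. Finally, $CA$ is not a factor for the first two triples, and $CBA=10201$ is not a factor for the third. This excludes $N_{10}$ and $N_{11}$.
\end{proof}

\section{Concluding remarks}

The classification falls short of being complete: we do not know whether the $36$ exceptional formulas have index at most $3$ or index $4$. Up to symmetry, each of them contains
\[ABA.BACB.BC\qquad\text{or}\qquad ABA.BAC.BCAB.\]
Are these two formulas $3$-avoidable? A positive answer would settle all the remaining cases, and $U_1,\dots,U_{11}$ would then describe all the ternary formulas that are not $3$-avoidable.

We have not separated index $2$ from index $3$ among ternary formulas, nor studied the number of avoiding words.

\end{document}
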